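\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Hau}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\pae}{\partial^{\mathrm e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mres}{\mathbin{\llcorner}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[P\'olya--Szeg\H{o} inequality under circular rearrangement]{A short proof of the P\'olya--Szeg\H{o} inequality\\ and of its rigidity under circular rearrangement}
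\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cagnetti, Domazakis, Perugini and Seuffert recently obtained a general P\'olya--Szeg\H{o} inequality for the circular rearrangement, and a sufficient condition for its rigidity. Short proofs of both theorems are given, based on a single application of Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The circular rearrangement acts on a function one circle at a time, making it even and decreasing in the angle. It is suited to annular domains and to functions of variable sign. Cagnetti, Domazakis, Perugini and Seuffert \cite{CDPS} proved that it does not increase a wide class of convex functionals. They also found a condition under which the only extremals are the rotations of the rearranged function. Their arguments rest on a fine analysis of subgraphs as sets of finite perimeter. This note reaches both theorems by a shorter route.

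\begin{enumerate}
\item We deduce the inequality (Theorem~\ref{thm PS}, and more generally Theorem~\ref{thm general}) from one application of Jensen's inequality.
\begin{enumerate}
\item[(1a)] We average over the level sets in each circle, by disintegrating the Lebesgue measure. Across the circles, the derivatives of the rearranged function are the averages of the original ones. Along the circles, the modulus of its derivative is at most the corresponding average. Nothing is divided by the angular derivative, so critical levels need no separate treatment.
\item[(1b)] The proof uses no perimeter inequality, no sets of finite perimeter, and no approximation by smooth or polarized functions.
\end{enumerate}
\item We obtain rigidity (Theorem~\ref{thm rigidity}) from the equality case of the same Jensen inequality, together with the chain rule and the coarea formula in $BV$.
\end{enumerate}

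In the rest of the Introduction we define the rearrangement, review earlier work, state the two theorems, and comment on their assumptions and proofs.

\subsection{Circular symmetrization}
Let $n\ge2$. We write points of $\R^n$ as $(x,y)$, with $x\in\R^2=\C$ and $y\in\R^{n-2}$, and use the coordinates
\[
x=re^{i\theta},\qquad z=(r,y)\in(0,\infty)\times\R^{n-2},\qquad \theta\in\T=\R/2\pi\mathbb Z .
\]
We identify $\T$ with $(-\pi,\pi]$, and $|E|$ is the length of a subset $E$ of $\T$ or $\R$. Throughout, $\Omega\subset\R^n$ is an arbitrary open set, and
\[
\Omega_z=\{\theta:(re^{i\theta},y)\in\Omega\},\qquad \Pi=\{z:|\Omega_z|>0\},\qquad
\Omega^s=\{(re^{i\theta},y):2|\theta|<|\Omega_z|\}.
\]
By Fatou's lemma $z\mapsto|\Omega_z|$ is lower semicontinuous, so $\Pi$ and $\Omega^s$ are open. We set
\[
Q=\Pi\times\T,\qquad P=\Pi\times\R,\qquad C(B)=\{(x,y):(|x|,y)\in B\}\quad\text{for }B\subset\Pi .
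\]
Given $u:\Omega\to\R$, let $u_0:C(\Pi)\to\R$ equal $u$ in $\Omega$ and $0$ elsewhere, and let $U(z,\theta)=u_0(re^{i\theta},y)$. The following class was introduced in \cite{CDPS}.

\begin{definition}\label{def class}
For $1\le p<\infty$, the class $W^{1,p}_{0,\tau}(\Omega)$ consists of the functions $u$ such that
\begin{itemize}
\item[(a)] $u_0\in W^{1,p}(C(A))$ for every open $A\subset\subset\Pi$;
\item[(b)] $u\ge0$ a.e.\ in $\Omega\cap C(\{z\in\Pi:|\Omega_z|<2\pi\})$.
\end{itemize}
\end{definition}

The \emph{distribution} $\mu$ of $u$ and the associated half-angle $\alpha$ are the functions on $P$ given by
\[
\mu(z,t)=r\,|\{U(z,\cdot)>t\}|,\qquad \alpha(z,t)=\frac{\mu(z,t)}{2r}\in[0,\pi].
\]
A function is \emph{$\mu$-distributed} if it has a representative with distribution $\mu$. Its \emph{circular rearrangement} is the function $v_\mu$ on $C(\Pi)$ given by
\[
v_\mu(re^{i\theta},y)=V(z,\theta)=\inf\{t\in\R:\alpha(z,t)\le|\theta|\}.
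\]

\subsection{State of the art}
For the Schwarz rearrangement, equality in the P\'olya--Szeg\H{o} inequality was studied by Brothers and Ziemer \cite{BZ}. For the Steiner rearrangement we refer to Brock \cite{Brock}, Burchard \cite{Burchard}, and Cianchi and Fusco \cite{CF}.

The circular inequality goes back to P\'olya \cite{Polya}. Kawohl \cite{Kawohl} treated weighted functionals in the plane, and obtained rigidity for analytic functions on annuli. Smets and Willem \cite{SW} proved a weighted inequality for the spherical rearrangement, which is the circular one when $n=2$. They used polarization (see also \cite{BS}). That method needs a convergence theorem for iterated polarizations and a semicontinuity argument, and it does not by itself identify the extremals. As far as we know, \cite{CDPS} contains the only earlier proof of the two theorems below.

\subsection{P\'olya--Szeg\H{o} inequality under general assumptions}
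Let $\mathscr F$ be the set of convex functions $f:\R\times\R\times\R^{n-2}\to[0,\infty)$ that are even in the second variable, and let $\mathscr F'$ be the set of the strictly convex ones. A \emph{weight} is a Borel function $a:(0,\infty)\times\R^{n-2}\times\R\to[0,\infty)$. With $\hat x=x/|x|$ and $x_\parallel=(-x_2,x_1)/|x|$, we set
\[
\J(w;E)=\int_E a(|x|,y,w)\,f(\hat x\cdot\nabla_xw,\ x_\parallel\cdot\nabla_xw,\ \nabla_yw)\,dx\,dy\in[0,\infty].
\]
The first statement collects \cite[Theorems 1.12 and 1.13, Corollary 4.4]{CDPS}.

\begin{theorem}\label{thm PS}
Let $a$ be a weight, let $f\in\mathscr F$, let $1\le p<\infty$, and let $u\in W^{1,p}_{0,\tau}(\Omega)$ be $\mu$-distributed. Then $v_\mu=0$ a.e.\ outside $\Omega^s$, and $v_\mu|_{\Omega^s}\in W^{1,p}_{0,\tau}(\Omega^s)$. Moreover,
\begin{equation}\label{PS local}
\J(v_\mu;C(B))\le\J(u_0;C(B))\qquad\text{for every Borel set }B\subset\Pi,
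\end{equation}
and
\begin{equation}\label{PS omega}
\J(v_\mu;\Omega^s)\le\J(u;\Omega).
\end{equation}
\end{theorem}

\subsection{Rigidity}
Let $\mu$ be the distribution of some function in $W^{1,1}_{0,\tau}(\Omega)$. An \emph{extremal} is a $\mu$-distributed function $u\in W^{1,1}_{0,\tau}(\Omega)$ that gives equality in \eqref{PS local} for $B=\Pi$. We set
\[
G=\{(z,t)\in P:0<\alpha(z,t)<\pi\}.
\]
By Lemma~\ref{lem moments} below, $\alpha\in BV_{\loc}(P)$. The second statement is \cite[Theorem 1.18]{CDPS}. Its terminology is recalled in Section~\ref{sec prelim}.

\begin{theorem}\label{thm rigidity}
Let $a$ be a weight with $a>0$ $\Leb^n$-a.e., let $f\in\mathscr F'$, and let $\J(v_\mu;C(\Pi))<\infty$. Suppose that $D^c\alpha$ is concentrated on a Borel set $K\subset P$, and that
\begin{equation}\label{hyp}
\{\alpha^\wedge=0\}\cup\{\alpha^\vee=\pi\}\cup S_\alpha\cup K\quad\text{does not essentially disconnect }G .
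\end{equation}
Then a $\mu$-distributed function $u\in W^{1,1}_{0,\tau}(\Omega)$ is an extremal if and only if there is $R\in O(2)$ such that $u(x,y)=v_\mu(Rx,y)$ for a.e.\ $(x,y)\in\Omega$.
\end{theorem}

\subsection{Comments on the assumptions}
In \cite{CDPS} the weight is an a.e.\ nonnegative element of $L^\infty$, and the energies take values in $[0,\infty]$. To compose such a weight with $u$ one must choose a representative. We allow any nonnegative Borel one, bounded or not. Other Borel representatives are discussed in Remark~\ref{rem null}.

Since $\alpha$ is defined only on $P$, condition \eqref{hyp} is understood inside $P$: points outside $P$ cannot join two parts of $G$ (see Definition~\ref{def conn}). This is how the condition is used in \cite[Section 5]{CDPS}. The convention makes no difference when $\Hau^{n-1}(G^{(1)}\setminus P)=0$, for instance when $\Pi$ has Lipschitz boundary. In general the statement is false without it.

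\begin{example}
Let $n=2$ and $\Omega=\{1<|x|<2\}\cup\{2<|x|<3\}$, and let $\J$ be the Dirichlet integral. Take $u=\cos\theta$ on the inner annulus and $u=-\cos\theta$ on the outer one. Then $v_\mu=\cos\theta$, so $u$ is an extremal which is not of the form $v_\mu\circ R$. Here $G$ is the rectangle $(1,3)\times(-1,1)$ minus the segment $\{r=2\}$, and $\alpha=\arccos t$ extends smoothly across that segment. So \eqref{hyp} would hold if the segment, which lies outside $P$, were allowed to join the two halves of $G$.
\end{example}

\subsection{Comments on the proofs}
In \cite{CDPS}, the Sobolev regularity of $v_\mu$ comes from the perimeter inequality under circular symmetrization and from the properties of the normal to a symmetric set \cite{CPS,Perugini}. The energy is then split in two by Vol'pert's slicing theorem. Regular levels are handled by Jensen's inequality, and the others by Legendre duality and a lemma on measurable partitions. Section~\ref{sec sobolev} and the inequalities \eqref{jensen} replace all of this.

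Several of our ingredients are known in other forms, although we prove them here.
\begin{itemize}
\item Jensen's inequality on regular levels is the classical argument, see \cite{Kawohl,CF}.
\item Lemma~\ref{lem circle} is classical. Its first part is a case of the nonexpansivity of rearrangements \cite{Chiti,CT}. Weak compactness in $L^1$ is also used to obtain Sobolev regularity in \cite{BS}.
\item The description of $\nabla_zV$ as an average is a version of the formula for the derivative of a rearrangement with respect to a parameter, due to Mossino and Temam \cite{MT} and Mossino and Rakotoson \cite{MR}.
\item The plan of Section~\ref{sec rigidity} is that of \cite{CDPS}, which builds on \cite{CPS,CCDM1,CCDM2}: one shows that the midpoint of the level arcs has zero approximate gradient, and concludes by the coarea formula. The moment $m$, the relation $|Dm|\ll|D\alpha|$, and surface-integral forms of \eqref{Dm} all appear in \cite{CDPS}. Here they come from one integration by parts, and jump and Cantor parts are treated together.
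\end{itemize}

Section~\ref{sec prelim} lists the textbook facts that we use, and Section~\ref{sec sobolev} computes the gradient of $V$. Theorem~\ref{thm PS} is proved in Section~\ref{sec PS}, and Theorem~\ref{thm rigidity} in Section~\ref{sec rigidity}.

\section{Preliminaries and notation}\label{sec prelim}

\subsection{Basic notation}
Let $w:Q\to\R$ be Borel, and let $\psi\in L^1_{\loc}(Q)$ be scalar or vector valued. We define a Radon measure $\br{\psi}_w$ on $P$ by
\[
\br{\psi}_w(E)=\int_{\{(z,\theta)\,:\,(z,w(z,\theta))\in E\}}\psi\,dz\,d\theta .
\]
It is absolutely continuous with respect to $\br1_w$.

We apply the disintegration theorem \cite[Theorem 2.28]{AFP} to the image of $dz\,d\theta$ under the map $(z,\theta)\mapsto(z,w(z,\theta),\theta)$. It gives a measurable family of probability measures $\lambda_{z,t}$ on $\T$ such that
\begin{equation}\label{disint}
\int_Q\Phi(z,w(z,\theta),\theta)\,dz\,d\theta=\int_P\Big(\int_\T\Phi(z,t,\theta)\,d\lambda_{z,t}(\theta)\Big)\,d\br1_w(z,t)
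\end{equation}
for every Borel $\Phi\ge0$. In particular, the density of $\br\psi_w$ with respect to $\br1_w$ is $\int\psi(z,\cdot)\,d\lambda_{z,t}$. This is what we mean by the average of $\psi$ over the level set $\{w(z,\cdot)=t\}$.

\subsection{Sobolev functions}
If $g:\T\to\R$ is absolutely continuous and $\gamma$ is a bounded Borel function on $\T$, the one-dimensional area formula \cite[Chapter 3]{Leoni} reads
\begin{equation}\label{area}
\int_\T\gamma\,|g'|\,d\theta=\int_\R\ \sum_{g(\theta)=t}\gamma(\theta)\,dt .
\end{equation}
The gradient of a $W^{1,1}_{\loc}$ function vanishes a.e.\ on the zero set of the function \cite[Section 4.2.2]{EG}. We call this property \emph{locality}.

A sequence $(w_k)$ in $L^1$ of a finite measure space is uniformly integrable if and only if $\sup_k\int(|w_k|-L)_+\to0$ as $L\to\infty$. Sequences that converge in $L^1$ have this property. By the Dunford--Pettis theorem \cite[Theorem 1.38]{AFP}, every uniformly integrable sequence has a weakly convergent subsequence.

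\subsection{Essential connectedness}
The rest of this section is needed only for rigidity. For a measurable set $E\subset\R^n$, let $E^{(s)}$ be the set of points at which $E$ has density $s$, and let $\pae E=\R^n\setminus(E^{(0)}\cup E^{(1)})$. The approximate lower and upper limits of $\alpha$ are the Borel functions on $P$ given by
\[
\alpha^\wedge(z,t)=\sup\{s:(z,t)\in\{\alpha>s\}^{(1)}\},\qquad
\alpha^\vee(z,t)=\inf\{s:(z,t)\in\{\alpha>s\}^{(0)}\}.
\]
Both equal $\alpha$ a.e. We set $S_\alpha=\{\alpha^\wedge<\alpha^\vee\}$. The next notion comes from \cite{CCDM1,CCDM2}.

\begin{definition}\label{def conn}
A Borel set $N\subset P$ \emph{does not essentially disconnect} $G$ if
\[
\Hau^{n-1}\big((P\cap G^{(1)}\cap\pae G_+\cap\pae G_-)\setminus N\big)>0
\]
for every partition of $G$ into two Borel sets $G_+$ and $G_-$ of positive Lebesgue measure.
\end{definition}

\subsection{$BV$ functions}
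For $w\in BV_{\loc}(P;\R^k)$ we write $Dw=\nabla w\,\Leb^n+D^sw$, where the singular part $D^sw$ is the sum of the jump part $D^jw$ and the Cantor part $D^cw$. The measure $D^j\alpha$ is concentrated on $S_\alpha$.

If $\Psi\in C^1(\R^k)$ is Lipschitz, the chain rule \cite[Theorem 3.96]{AFP} gives $\Psi(w)\in BV_{\loc}(P)$, with
\begin{equation}\label{chain}
\nabla(\Psi(w))=\nabla\Psi(w)\,\nabla w\quad\text{a.e.},\qquad |D^s(\Psi(w))|\le\operatorname{Lip}(\Psi)\,|D^sw| .
\end{equation}
For scalar $w$ and Borel $E\subset P$, the coarea formula \cite[Theorems 3.40, 3.59 and 3.61]{AFP} reads
\begin{equation}\label{coarea}
|Dw|(E)=\int_\R\Hau^{n-1}(E\cap\pae\{w>s\})\,ds .
\end{equation}

\section{Circular rearrangement of Sobolev functions}\label{sec sobolev}

From now on $u\in W^{1,1}_{0,\tau}(\Omega)$ is $\mu$-distributed, so that $U\in W^{1,1}_{\loc}(Q)$. We choose a Borel representative of $U$ that is absolutely continuous on almost every circle $\{z\}\times\T$. Setting it to zero on a null set of circles, we may assume that $U(z,\cdot)$ is absolutely continuous for every $z$. This changes $\alpha(z,\cdot)$ and $V(z,\cdot)$ only for a null set of $z$, which affects neither theorem.

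\subsection{Sobolev regularity of $V$}
For a continuous function $g:\T\to\R$, let
\[
g^*(\theta)=\inf\{t:|\{g>t\}|\le2|\theta|\}\quad\text{for }|\theta|<\pi,\qquad g^*(\pi)=\min g .
\]
Since $t\mapsto|\{g>t\}|$ is nonincreasing and right-continuous, for $|\theta|<\pi$ we have
\begin{equation}\label{levels}
g^*(\theta)>t\quad\Longleftrightarrow\quad2|\theta|<|\{g>t\}| .
\end{equation}
Thus $g^*$ is even, equimeasurable with $g$, and nonincreasing on $[0,\pi]$, with $g^*(0)=\max g$. After redefining $V$ on the null set $\{\theta=\pi\}$, we have $V(z,\cdot)=U(z,\cdot)^*$. By Fubini's theorem and \eqref{levels}, $\alpha$ and $V$ are Borel.

\begin{lemma}\label{lem circle}
Let $g,h:\T\to\R$ be absolutely continuous. For every $L\ge0$,
\begin{equation}\label{contraction}
\int_\T(|g^*-h^*|-L)_+\,d\theta\le\int_\T(|g-h|-L)_+\,d\theta .
\end{equation}
Moreover, $g^*$ is absolutely continuous, and for every Borel set $E\subset\R$
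\begin{equation}\label{two points}
\int_{\{g^*\in E\}}|(g^*)'|\,d\theta=2\,|E\cap(\min g,\max g)|\le\int_{\{g\in E\}}|g'|\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\int_\T(g-h-L)_+\,d\theta=\int_\R|\{g>t+L\}\setminus\{h>t\}|\,dt\ge\int_\R\big(|\{g>t+L\}|-|\{h>t\}|\big)_+\,dt .
\]
If $g,h$ are replaced by $g^*,h^*$, the last integral is unchanged. The inequality then becomes an equality, because concentric arcs are nested. Exchanging $g$ and $h$ and adding gives \eqref{contraction}.

A continuous function on a circle takes each value in $(\min g,\max g)$ at least twice. So \eqref{area} gives the inequality in \eqref{two points}. Now let $(\theta_j,\theta_j')$ be finitely many disjoint subintervals of $[0,\pi]$, and let $E$ be the union of the disjoint intervals $(g^*(\theta_j'),g^*(\theta_j))$. Then
\[
2\sum_j\big(g^*(\theta_j)-g^*(\theta_j')\big)\le\int_{\{g\in E\}}|g'|\,d\theta,\qquad
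|\{g\in E\}|=|\{g^*\in E\}|\le2\sum_j(\theta_j'-\theta_j).
\]
As $g'$ is integrable, $g^*$ is absolutely continuous. The equality in \eqref{two points} is the change of variables $t=g^*(\theta)$ on each half of $\T$.
\end{proof}

\begin{proposition}\label{prop sobolev}
We have $V\in W^{1,1}_{\loc}(Q)$.
\end{proposition}

\begin{proof}
By equimeasurability $V\in L^1_{\loc}(Q)$. By Lemma~\ref{lem circle}, $V$ is absolutely continuous on each circle, with $\int_\T|\partial_\theta V|\,d\theta\le\int_\T|\partial_\theta U|\,d\theta$. So the weak derivative $\partial_\theta V$ belongs to $L^1_{\loc}(Q)$.

Let $A\subset\subset\Pi$ be open, and let $e$ be a coordinate vector of $\R^{n-1}$. For large $k\in\mathbb N$ write $\Delta_kw(z,\theta)=k\,(w(z+e/k,\theta)-w(z,\theta))$. Using \eqref{contraction} with $L/k$ in place of $L$, we get
\[
\int_{A\times\T}(|\Delta_kV|-L)_+\,dz\,d\theta\le\int_{A\times\T}(|\Delta_kU|-L)_+\,dz\,d\theta\qquad\text{for every }L\ge0 .
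\]
The sequence $(\Delta_kU)$ converges in $L^1(A\times\T)$, so $(\Delta_kV)$ is uniformly integrable. A subsequence converges weakly in $L^1(A\times\T)$, and its limit is the distributional derivative $\partial_eV$.
\end{proof}

\subsection{Further properties of $\alpha$ and $V$}
The next computation serves both theorems.

\begin{lemma}\label{lem moments}
Let $w\in W^{1,1}_{\loc}(Q)$ be Borel, let $\gamma:\T\to\C$ be continuous, and set
\[
m_\gamma(z,t)=\int_{\{w(z,\cdot)>t\}}\gamma\,d\theta .
\]
Then $m_\gamma\in BV_{\loc}(P;\C)$, and
\begin{equation}\label{Dm}
Dm_\gamma=(D_zm_\gamma,D_tm_\gamma)=\br{\gamma\,(\nabla_zw,-1)}_w .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C^1_c(P)$ and $\Phi(z,t)=\int_{-\infty}^t\varphi(z,s)\,ds$. By Fubini's theorem,
\[
\int_Pm_\gamma\,\partial_t\varphi\,dz\,dt=\int_Q\gamma\,\varphi(z,w)\,dz\,d\theta,\qquad
\int_Pm_\gamma\,\nabla_z\varphi\,dz\,dt=\int_Q\gamma\,(\nabla_z\Phi)(z,w)\,dz\,d\theta .
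\]
The Sobolev function $\Phi(z,w)$ has compact support in $Q$, and its gradient in $z$ is $(\nabla_z\Phi)(z,w)+\varphi(z,w)\nabla_zw$. This gradient integrates to zero against $\gamma$, which does not depend on $z$. Hence the last integral above equals $-\int_Q\gamma\,\varphi(z,w)\nabla_zw\,dz\,d\theta$.
\end{proof}

Since $U$ and $V$ are equimeasurable on each circle, we can set
\[
\nu=\br1_U=\br1_V .
\]

\begin{proposition}\label{prop average}
There are Borel functions $b:P\to\R^{n-1}$ and $c:P\to[0,\infty)$ such that
\begin{equation}\label{bc}
\nabla_zV=b(z,V),\qquad|\partial_\theta V|=c(z,V)\qquad\text{a.e.\ in }Q .
\end{equation}
They satisfy
\begin{equation}\label{key}
\br{\nabla_zU}_U=b\,\nu,\qquad\br{|\partial_\theta U|}_U\ \ge\ c\,\nu=2\,\Leb^n\mres G .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1:} We prove \eqref{bc}. Let $X$ be a Borel representative of $(\nabla_zV,|\partial_\theta V|)$ that is even in $\theta$ and integrable on every circle. By locality, applied to the function $V(z,\theta)-V(z,\theta')$ on $\Pi\times\T^2$,
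\[
X(z,\theta)=X(z,\theta')\qquad\text{for a.e.\ $(z,\theta,\theta')$ such that }V(z,\theta)=V(z,\theta').
\]
So, for a.e.\ $z$, the function $X(z,\cdot)$ is a.e.\ constant on each of the countably many level sets $\{V(z,\cdot)=t\}$ of positive length. Every other nonempty level set is $\{\pm\alpha(z,t)\}$, because $V$ is even and monotone in $|\theta|$. There $X(z,\cdot)$ is constant by evenness.

Define $(b,c)(z,t)$ as the mean of $X(z,\cdot)$ over $\{V(z,\cdot)=t\}$ if this set has positive length, and as $X(z,\alpha(z,t))$ otherwise. This function is Borel by Fubini's theorem, and it satisfies \eqref{bc}.

\smallskip\noindent
\textbf{Step 2:} We prove \eqref{key}. Apply Lemma~\ref{lem moments} with $\gamma=1$ to $U$ and to $V$. In both cases $m_1=2\alpha$, so
\[
\br{\nabla_zU}_U=2D_z\alpha=\br{\nabla_zV}_V=b\,\nu .
\]
The section $G_z=\{t:(z,t)\in G\}$ differs from $(\min U(z,\cdot),\max U(z,\cdot))$ by at most one point. Integrating \eqref{two points} in $z$ therefore gives $c\,\nu=\br{|\partial_\theta V|}_V=2\,\Leb^n\mres G\le\br{|\partial_\theta U|}_U$.
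\end{proof}

\section{Proof of the P\'olya--Szeg\H{o} inequality}\label{sec PS}

We prove a more general inequality, together with a necessary condition for equality.

\begin{theorem}\label{thm general}
Let $F:P\times\R^{n-1}\times\R\to[0,\infty)$ be a Borel function such that $F(z,t,\xi,q)$ is convex in $(\xi,q)$ and even in $q$. Then
\begin{equation}\label{general}
\int_QF(z,V,\nabla_zV,\partial_\theta V)\,dz\,d\theta\le\int_QF(z,U,\nabla_zU,\partial_\theta U)\,dz\,d\theta .
\end{equation}
Suppose that the two sides are equal and finite, and that $F(z,t,\cdot,\cdot)$ is strictly convex for all $(z,t)$ in a Borel set $H\subset P$. Then
\begin{equation}\label{equality}
\nabla_zU=b(z,U),\qquad|\partial_\theta U|=c(z,U)\qquad\text{a.e.\ in }\{(z,\theta):(z,U(z,\theta))\in H\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda_{z,t}$ be given by \eqref{disint} for $w=U$. By \eqref{key}, for $\nu$-a.e.\ $(z,t)$,
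\[
\int_\T\nabla_zU\,d\lambda_{z,t}=b(z,t),\qquad\bar c(z,t):=\int_\T|\partial_\theta U|\,d\lambda_{z,t}\ge c(z,t).
\]
An even convex function on $\R$ is nondecreasing on $[0,\infty)$. This fact and Jensen's inequality give
\begin{equation}\label{jensen}
F(z,t,b,c)\le F(z,t,b,\bar c)\le\int_\T F(z,t,\nabla_zU,|\partial_\theta U|)\,d\lambda_{z,t}.
\end{equation}
Integrate with respect to $\nu$. The first term gives the left side of \eqref{general}, by \eqref{bc} and $\nu=\br1_V$. The last term gives the right side, by \eqref{disint}.

If the two sides are equal and finite, both inequalities in \eqref{jensen} are equalities $\nu$-a.e. For $\nu$-a.e.\ $(z,t)\in H$, strict convexity then forces $c=\bar c$ in the first, and $(\nabla_zU,|\partial_\theta U|)=(b,\bar c)$ $\lambda_{z,t}$-a.e.\ in the second. By \eqref{disint}, this gives \eqref{equality}.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm general}}
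In the coordinates $(z,\theta)$, the functional $\J$ has the integrand
\begin{equation}\label{F}
F(z,t,\xi,q)=r\,a(z,t)\,f(\xi_1,q/r,\xi'),\qquad\xi=(\xi_1,\xi')\in\R\times\R^{n-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm PS}]
By H\"older's inequality $u\in W^{1,1}_{0,\tau}(\Omega)$. Inequality \eqref{PS local} is \eqref{general} for the integrand $\chi_B(z)F$. The choice $a=1$, $f=|\cdot|^p$, together with equimeasurability, shows that $v_\mu\in W^{1,p}(C(A))$ for every open $A\subset\subset\Pi$.

For a.e.\ $z$ with $|\Omega_z|<2\pi$ we have $U(z,\cdot)\ge0$, by Definition~\ref{def class}(b), and $2\alpha(z,0)\le|\Omega_z|$. Hence $V(z,\cdot)\ge0$, and $V(z,\theta)=0$ when $2|\theta|\ge|\Omega_z|$. So $v_\mu=0$ a.e.\ outside $\Omega^s$, and $v_\mu|_{\Omega^s}\in W^{1,p}_{0,\tau}(\Omega^s)$.

Finally, let $B_k=\{z\in\Pi:|z|\le k,\ a(z,0)\le k\}$. By locality,
\[
\J(v_\mu;C(B_k)\setminus\Omega^s)=f(0)\int_{B_k}r\,a(z,0)\,(2\pi-|\Omega_z|)\,dz=\J(u_0;C(B_k)\setminus\Omega).
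\]
Subtract this finite number from \eqref{PS local} with $B=B_k$, and let $k\to\infty$. This gives \eqref{PS omega}.
\end{proof}

\begin{remark}
The weight can be replaced by $a\chi_E$ for any Borel set $E\subset P$. So the inequality also localizes in $t$. Written as an integral over the graphs, this is \cite[Theorem 4.3]{CDPS}.
\end{remark}

\begin{remark}\label{rem null}
This remark is not used in any proof. It shows that the values of $a$ on a Borel set $M\subset P$ with $\Leb^n(M)=0$ contribute equally to the two sides of \eqref{PS local}. Hence $a$ may even be negative on $M$, provided the integrals make sense.

We check that both inequalities in \eqref{jensen} are equalities $\nu$-a.e.\ in $M$. By \eqref{area}, $\br{|\partial_\theta U|}_U(M)=0$, so $c=\bar c=0$ $\nu$-a.e.\ in $M$. For real $\gamma$ and $w=U$, the density of $D(m_1,m_\gamma)$ with respect to $\nu$ has rows $(b,-1)$ and $\int\gamma\,(\nabla_zU,-1)\,d\lambda_{z,t}$. Alberti's theorem \cite[Theorem 3.94]{AFP} says that the singular part of the derivative of a $BV$ map has a density of rank one. Hence $\int\gamma\,(\nabla_zU-b)\,d\lambda_{z,t}=0$ $\nu$-a.e.\ in $M$. Letting $\gamma$ range over a countable dense subset of $C(\T)$, we get $\nabla_zU=b$ $\lambda_{z,t}$-a.e., for $\nu$-a.e.\ $(z,t)\in M$.
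\end{remark}

\section{Sufficient conditions for rigidity}\label{sec rigidity}

In this section $a$, $f$ and $\mu$ are as in Theorem~\ref{thm rigidity}. We locate the level sets of $U$ by means of the moment
\[
m(z,t)=\int_{\{U(z,\cdot)>t\}}e^{i\theta}\,d\theta .
\]
By Lemma~\ref{lem moments}, $m\in BV_{\loc}(P;\C)$, $|Dm|\ll\nu$ and $\nu=-2D_t\alpha$. Therefore
\begin{equation}\label{ac}
|Dm|\ll|D\alpha| .
\end{equation}

\begin{proposition}\label{prop extremal}
Let $u$ be an extremal. Then, for a.e.\ $z\in\Pi$ and a.e.\ $t\in G_z$:
\begin{itemize}
\item[(i)] $\{U(z,\cdot)>t\}$ is an arc $(\beta-\alpha,\beta+\alpha)$, where $\beta=\beta(z,t)$, and $m=2e^{i\beta}\sin\alpha$;
\item[(ii)] each of the $n$ complex components of $\nabla m$ is a real multiple of $m$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H=G\cap\{a>0\}\cap\{c>0\}$. Since $a>0$ a.e.\ and $c\,\nu=2\,\Leb^n\mres G$, we have $\Leb^n(G\setminus H)=0$. The integrand \eqref{F} is strictly convex at the points of $H$, so \eqref{equality} holds.

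\smallskip\noindent
\textbf{Step 1:} We prove (i). Let $A\subset\subset\Pi$ be open, and let $H_A=H\cap(A\times\R)$. By \eqref{area}, \eqref{equality} and \eqref{key},
\[
\int_A\int_{G_z}\#\{U(z,\cdot)=t\}\,dt\,dz=\br{|\partial_\theta U|}_U(H_A)=\int_{H_A}c\,d\nu=\int_A\int_{G_z}2\,dt\,dz .
\]
These quantities are finite, because $\partial_\theta U\in L^1(A\times\T)$. The first integrand is at least $2$ for a.e.\ $t\in G_z$, so it equals $2$ for a.e.\ $z$ and a.e.\ $t\in G_z$. For such a level, strictly between the extreme values of $U(z,\cdot)$, the two points divide $\T$ into two open arcs. The function $U(z,\cdot)-t$ is positive on one arc and negative on the other. The first arc has length $2\alpha$, and integrating $e^{i\theta}$ over it gives (i).

\smallskip\noindent
\textbf{Step 2:} We prove (ii). By Step 1, the sum of $e^{i\theta}$ over $\{U(z,\cdot)=t\}$ is $2e^{i\beta}\cos\alpha=m\cot\alpha$. Using \eqref{Dm}, \eqref{equality} and \eqref{area} in turn, we get
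\[
Dm\mres H=\br{e^{i\theta}(\nabla_zU,-1)}_U\mres H
=\frac{(b,-1)}c\,\br{e^{i\theta}|\partial_\theta U|}_U\mres H
=\frac{(b,-1)}c\,m\cot\alpha\ \Leb^n\mres H .
\]
Thus $\nabla m=m\,(b,-1)\,c^{-1}\cot\alpha$ a.e.\ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rigidity}]
In Steps 1--3, $u$ is an extremal. Let
\[
W=\{(z,t)\in P:0<\alpha^\wedge=\alpha^\vee<\pi\}\setminus K,
\]
which is the complement in $P$ of the set in \eqref{hyp}. Since $W$ misses $S_\alpha\cup K$, we have $|D\alpha|\mres W\ll\Leb^n$. By \eqref{ac} the same is true of $|Dm|\mres W$, that is,
\begin{equation}\label{no singular}
|D^sm|(W)=0 .
\end{equation}
For $\omega\in\C\setminus\{0\}$, let $\Psi(\omega)$ be either $\operatorname{Re}\omega/|\omega|$ or $\operatorname{Im}\omega/|\omega|$. For $k\in\mathbb N$, choose a Lipschitz function $\Psi_k\in C^1(\R^2)$ that equals $\Psi$ on $\{|\omega|>1/k\}$. Set
\[
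h_k=\Psi_k(m),\qquad W_k=W\cap\{2\sin\alpha^\wedge>1/k\},
\]
so that $W=\bigcup_kW_k$.

\smallskip\noindent
\textbf{Step 1:} We show that $|Dh_k|(W_k)=0$. The singular part vanishes on $W_k$, by \eqref{chain} and \eqref{no singular}. Almost every point of $W_k$ lies in $G$ and satisfies $|m|=2\sin\alpha>1/k$. At such a point the derivative of $\Psi_k$ at $m$ in the direction $m$ is zero, because $\Psi$ is constant along rays. So $\nabla h_k=0$ a.e.\ in $W_k$, by \eqref{chain} and Proposition~\ref{prop extremal}(ii).

\smallskip\noindent
\textbf{Step 2:} We show that $\Psi(m)$ is a.e.\ constant in $G$. For $s\in\R$, let
\[
G^s_+=G\cap\{m\ne0,\ \Psi(m)>s\},\qquad G^s_-=G\setminus G^s_+ .
\]
The set $\{2\sin\alpha>1/k\}$ has density $1$ at every point of $W_k$. Inside this set, $G^s_+$ and $\{h_k>s\}$ agree up to a null set. Hence
\[
W_k\cap\pae G^s_+=W_k\cap\pae\{h_k>s\}.
\]
By Step 1 and \eqref{coarea}, for a.e.\ $s$ these sets are $\Hau^{n-1}$-null for all $k$, so that $\Hau^{n-1}(W\cap\pae G^s_+)=0$. By \eqref{hyp}, for a.e.\ $s$ one of the sets $G^s_\pm$ is then Lebesgue null. This proves the claim.

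\smallskip\noindent
\textbf{Step 3:} We show that $u$ is a rotation of $v_\mu$. By Step 2, applied to both choices of $\Psi$, the midpoint $\beta$ in Proposition~\ref{prop extremal}(i) is a.e.\ equal to a constant $\beta_0$. So, for a.e.\ $z$ and a.e.\ $t\in G_z$, the sets $\{U(z,\cdot)>t\}$ and $\{V(z,\cdot-\beta_0)>t\}$ agree. For $t\notin G_z$ they are both null or both of full length. Integrating the length of their symmetric difference in $t$, we obtain
\[
\int_\T|U(z,\theta)-V(z,\theta-\beta_0)|\,d\theta=0\qquad\text{for a.e.\ }z\in\Pi .
\]
Thus $u_0(x,y)=v_\mu(e^{-i\beta_0}x,y)$ a.e.\ in $C(\Pi)$.

\smallskip\noindent
\textbf{Step 4:} We prove the converse. Let $u$ be $\mu$-distributed, with $u(x,y)=v_\mu(Rx,y)$ a.e.\ in $\Omega$. On almost every circle, $|u_0|$ and $|v_\mu(R\,\cdot,\cdot)|$ have the same finite integral. Since $u_0$ vanishes outside $\Omega$, so does $v_\mu(R\,\cdot,\cdot)$, and the two functions agree a.e.\ in $C(\Pi)$. As $f$ is even in its second variable, $\J(\cdot\,;C(\Pi))$ is invariant under $O(2)$. Hence $u$ is an extremal.
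\end{proof}

\end{document}
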